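\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\res}{\mathcal{B}}
\newcommand{\strat}{\mathcal{X}}
\newcommand{\modgame}{\mathfrak{G}^{\sigma}}
\newcommand{\modv}{v^{\sigma}}
\newcommand{\eq}{x^{\ast}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
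\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{An exact folk theorem for imitation dynamics with payoff shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sets of strategies that are stable under the stochastic replicator dynamics, for any number of populations, arbitrary Lipschitz payoffs and nondegenerate, possibly correlated shocks.
A face of the state space is stochastically Lyapunov stable if and only if it is stochastically asymptotically stable, and this happens if and only if every unused strategy has a strictly negative invasion rate against each of the face's finitely many ergodic measures.
Likewise, a face whose relative interior carries a stationary distribution attracts interior orbits with positive probability if and only if all invasion rates against that distribution are strictly negative.
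No genericity, monotonicity or mixing assumption is made, so these results decide the critical case of vanishing rates.
For single states, they turn the folk theorem of Mertikopoulos and Viossat into an equivalence.
The main tool is a linearization theorem that needs no hyperbolicity: sampled at integer times and stopped on leaving a $\delta$-neighborhood of a face, the dynamics are within $O(\delta^{1/4})$ of their linearization in total variation, over an infinite horizon.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When agents imitate successful peers and payoffs are hit by aggregate shocks, strategy shares follow a stochastic version of the replicator dynamics.
A basic question about such a process is which patterns of behavior withstand the arrival of a few mutants.
\citet{MV16} addressed it by means of a noise-adjusted game $\modgame$.
Their stochastic ``folk theorem'' says that
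\emph{a}) a state that attracts an interior orbit with positive probability is a Nash equilibrium of $\modgame$;
\emph{b}) so is every stochastically Lyapunov stable state; and
\emph{c}) every strict equilibrium of $\modgame$ is stochastically asymptotically stable.
Results of the same kind for the model of \citet{FH92} are due to \citet{Imh05} and \citet{HI09}.

Two things are missing from this picture.
The necessary conditions are weak inequalities whereas the sufficient one is strict.
More importantly, noise prevents a population from settling at a mixed state, so the natural candidates for stability are sets of strategies that keep fluctuating together, that is, faces of the state space.

Later work has treated faces in two ways.
For noisy regularized learning in finite normal form games, \citet{CLM25} showed that a face is stable and attracting if and only if it is closed under better replies.
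This criterion can be checked at the vertices because payoffs are multilinear and do not depend on a player's own mixed strategy.
That structure is absent in general population games.
Under imitation it is absent even for normal form games, since the noise adjustment depends on a population's own state.

The second approach, from the theory of stochastic persistence, averages a mutant's growth rate over the ergodic measures of the face \citep{BHS08,SBA11,Ben18}.
If all these \emph{invasion rates} are negative, the face attracts nearby orbits; see \citet{HN18}, \citet{FS24} and \citet{NN26}, and also \citet{BHT26} for the ensuing convergence in distribution.
These criteria are silent when the largest rate is zero.
For that critical case, \citet{NS20} proved extinction \emph{in time average} under a comparison hypothesis, which is verified model by model and does not decide stability or convergence of orbits.
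\citet{Bax91} treated a vanishing Lyapunov exponent at a fixed point, where the averaging is over a nondegenerate diffusion on a compact manifold.
A face is harder: the motion inside it degenerates at its own boundary, where further rates may vanish, so no rate of mixing is available.

In this paper, we close the gap for every population game with nondegenerate shocks.
We show that:
\begin{enumerate}
\item
Lyapunov stability of a face, asymptotic stability, and strict negativity of all its invasion rates are equivalent (Theorem~\ref{thm:stable}).
\item
A single nonnegative invasion rate against a stationary regime rules out convergence to the face that it spans, almost surely. Moreover, convergence to a face is always faster than $\exp(-t^{q})$ for every $q<1/2$ (Theorem~\ref{thm:limit}).
\item
For a single state, being a limit with positive probability, being stable in either sense, and being a strict equilibrium of $\modgame$ are all the same (Corollary~\ref{cor:folk}).
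\item
In a single population, there is a necessary and sufficient condition for a strategy to die out whenever it has a competitor (Theorem~\ref{thm:elim}).
\end{enumerate}
The sufficiency of negative rates is known, and we reprove it only for completeness.
Our contribution is their necessity, together with the linearization theorem from which it follows (Theorem~\ref{thm:coupling}).

The idea is the following.
Over one unit of time, rare mutants change the law of the process by a power of their share, so the total change is controlled by the time they spend at each order of magnitude.
In the linearized process, the logarithm of the mutant level is a Brownian motion plus an independent process, about which we know nothing.
This turns out to be enough: before crossing an \emph{arbitrary} deterministic barrier, a Gaussian random walk spends on average $O(r^{2})$ steps within distance $r$ of it.

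\subsection{Paper outline}
Section~\ref{sec:model} describes the dynamics and their invasion rates.
The linearization theorem is proved in Section~\ref{sec:linear} and applied to stability, convergence and elimination in Section~\ref{sec:analysis}.
Section~\ref{sec:discussion} examines the scope of the results, and the appendix collects the probabilistic estimates that we use.

\subsection{Notational conventions}
We write $\Delta(S)$ for the simplex over a finite set $S$, $e_{\alpha}$ for its vertices, and $|\cdot|$ for the Euclidean norm of a vector or matrix.
The total variation distance between the laws of $\xi$ and $\xi'$ is $\tv(\xi,\xi')=\sup_{D}|\prob(\xi\in D)-\prob(\xi'\in D)|$.
A subscript on $\prob$ or $\ex$ gives the initial state or distribution.
The letter $n$ always denotes an integer time, and $X(t)\to F$ means $\dist(X(t),F)\to0$.
Constants $c,C>0$ may change from line to line, but never depend on the initial state.
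Invariant measures are probability measures.

\section{The model}
\label{sec:model}

\subsection{Population games and payoff shocks}
There are finitely many populations $k$, with disjoint finite strategy sets $\act_{k}$.
We put $\act=\bigcup_{k}\act_{k}$ and write $\gamma\sim\alpha$ if $\gamma$ and $\alpha$ belong to the same population.
The state space is $\strat=\prod_{k}\Delta(\act_{k})$, assumed not to be a single point.
Each strategy has a Lipschitz payoff function $v_{\alpha}\colon\strat\to\R$ and a Lipschitz shock coefficient $\sigma_{\alpha}\colon\strat\to\R^{m}$.
Given an $m$-dimensional Wiener process $W$, the dynamics are
\begin{equation}
\label{eq:SRD}
\tag{SRD}
dX_{\alpha}
=X_{\alpha}\Big[v_{\alpha}(X)-\sum_{\gamma\sim\alpha}X_{\gamma}v_{\gamma}(X)\Big]dt
+X_{\alpha}\,\bar\sigma_{\alpha}(X)\cdot dW,
\end{equation}
where $\bar\sigma_{\alpha}(x)=\sigma_{\alpha}(x)-\sum_{\gamma\sim\alpha}x_{\gamma}\sigma_{\gamma}(x)$.
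This equation has a unique strong solution in $\strat$, which is a Feller process.
By It\^o's formula, $X_{\alpha}(t)=X_{\alpha}(0)e^{R_{\alpha}(t)}$, where
\begin{equation}
\label{eq:R}
\begin{aligned}
R_{\alpha}(t)&=\int_{0}^{t}g_{\alpha}(X)\,ds+\int_{0}^{t}\bar\sigma_{\alpha}(X)\cdot dW,\\
g_{\alpha}(x)&=v_{\alpha}(x)-\sum\nolimits_{\gamma\sim\alpha}x_{\gamma}v_{\gamma}(x)-\tfrac12|\bar\sigma_{\alpha}(x)|^{2}.
\end{aligned}
\end{equation}
Thus the support of $X(t)$ never changes.
Note that $R_{\alpha}$ is defined even when $\alpha$ is absent.
The integrands in \eqref{eq:R} are bounded, so the martingale term is $o(t)$ (a.s.), and $\sup_{t\le T}|R_{\alpha}(t)|$ has exponential moments of every order, uniformly in the initial state.
By the Borel--Cantelli lemma,
\begin{equation}
\label{eq:osc}
\sup\nolimits_{n\le t\le n+1}|R_{\alpha}(t)-R_{\alpha}(n)|=O(\log n)\quad\text{(a.s.)}.
\end{equation}

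The \emph{noise-adjusted game} $\modgame$ has payoffs
\begin{equation}
\modv_{\alpha}(x)=v_{\alpha}(x)-\tfrac12|\sigma_{\alpha}(x)|^{2}
+\sum\nolimits_{\gamma\sim\alpha}x_{\gamma}\,\sigma_{\alpha}(x)\cdot\sigma_{\gamma}(x),
\end{equation}
so that $g_{\beta}-g_{\alpha}=\modv_{\beta}-\modv_{\alpha}$ whenever $\beta\sim\alpha$.
A \emph{strict equilibrium} of $\modgame$ is a vertex $\eq$ of $\strat$ with $\modv_{\beta}(\eq)<\modv_{\alpha}(\eq)$ for all $\alpha\in\supp(\eq)$ and all $\beta\sim\alpha$, $\beta\neq\alpha$.

\begin{definition}
The noise is \emph{nondegenerate} at $x$ if $\sum_{\alpha}z_{\alpha}\sigma_{\alpha}(x)\neq0$ for every nonzero $z\in\R^{\act}$ whose entries sum to zero in each population.
\end{definition}

To see what this means, pick a reference strategy $r(\alpha)\sim\alpha$, the same for all members of a population.
Parametrize the interior of $\strat$ by the log-ratios $y_{\alpha}=\log(x_{\alpha}/x_{r(\alpha)})$, $\alpha\neq r(\alpha)$.
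The inverse map $x=Q(y)$ is the logit map, which is Lipschitz on $\R^{d}$, $d=\dim\strat$.
In these coordinates, \eqref{eq:SRD} reads
\begin{equation}
\label{eq:Y}
dY=b(Q(Y))\,dt+s(Q(Y))\,dW,
\end{equation}
where $b_{\alpha}=\modv_{\alpha}-\modv_{r(\alpha)}$ and $s$ is the matrix with rows $\sigma_{\alpha}-\sigma_{r(\alpha)}$.
Nondegeneracy at $x$ says that $s(x)s(x)^{\top}$ is positive definite.
It is inherited by the games obtained by deleting strategies that are unused at $x$.

\subsection{Related stochastic models}
The core model of \citet{MV16} is the case of \emph{independent shocks}, in which the vectors $\sigma_{\alpha}$ point along distinct coordinate axes.
Then $\modv_{\alpha}=v_{\alpha}-\frac12(1-2x_{\alpha})|\sigma_{\alpha}|^{2}$, and the noise is nondegenerate as soon as at most one strategy per population is shock-free.
Replacing $v_{\alpha}$ by $v_{\alpha}-x_{\alpha}|\sigma_{\alpha}|^{2}$ gives the aggregate-shocks dynamics of \citet{FH92}, with adjusted payoffs $v_{\alpha}-\frac12|\sigma_{\alpha}|^{2}$.
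Replacing it by $v_{\alpha}+\frac12(1-2x_{\alpha})|\sigma_{\alpha}|^{2}$ gives the exponential learning dynamics of \citet{MM10}, with adjusted payoffs $v_{\alpha}$.
Our results therefore apply to all three models.

\subsection{Faces and invasion rates}
A set $\res\subseteq\act$ that meets every $\act_{k}$ spans the \emph{face} $F=\{x:\supp(x)\subseteq\res\}$, with relative interior $F^{\circ}=\{x:\supp(x)=\res\}$.
We call the strategies in $\res$ \emph{residents} and the others \emph{mutants}.
The face is \emph{proper} if there is at least one mutant.

The relative interiors of the faces are invariant and partition $\strat$, so each ergodic measure $\mu$ is carried by one of them.
The \emph{invasion rate} of $\beta$ against $\mu$ is $\lambda_{\beta}(\mu)=\int g_{\beta}\,d\mu$.
By Birkhoff's theorem, $R_{\beta}(t)/t\to\lambda_{\beta}(\mu)$, $\prob_{\mu}$-a.s.
If $\alpha$ is present under $\mu$, then $\log X_{\alpha}(t)$ is stationary, which forces $\lambda_{\alpha}(\mu)=0$.
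Hence
\begin{equation}
\label{eq:lambda}
\lambda_{\beta}(\mu)=\int\big(\modv_{\beta}-\modv_{\alpha}\big)\,d\mu
\quad\text{for any $\alpha\sim\beta$ that is present under $\mu$.}
\end{equation}
For a proper face $F$, we set
\begin{equation}
\Lambda(F)=\sup\{\lambda_{\beta}(\mu):\text{$\beta\notin\res$, $\mu$ ergodic, $\mu(F)=1$}\}.
\end{equation}
In particular, a vertex $\eq$ has $\Lambda(\{\eq\})<0$ exactly when it is a strict equilibrium of $\modgame$.

\begin{lemma}
\label{lem:ergodic}
Let the noise be nondegenerate on a face $G$.
Then $G^{\circ}$ carries at most one invariant measure $\mu$.
If $\mu$ exists, it is ergodic, and the following hold $\prob_{p}$-a.s. for every $p\in G^{\circ}$ and every $\beta\in\act$:
\begin{enumerate}
\item $n^{-1}\sum_{j<n}\delta_{X(j)}\to\mu$ weakly, and $R_{\beta}(n)/n\to\lambda_{\beta}(\mu)$.
\item If $\lambda_{\beta}(\mu)\ge0$, then $R_{\beta}(n)$ does not tend to $-\infty$.
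\end{enumerate}
\end{lemma}

\begin{proof}
The laws of $X(1)$ under $\prob_{p}$, $p\in G^{\circ}$, are mutually equivalent.
This is trivial for a vertex, and otherwise follows from Lemma~\ref{lem:aronson} applied to \eqref{eq:Y} for the restricted game.
So the chain $X(n)$ has at most one invariant measure on $G^{\circ}$, and that measure is ergodic and equivalent to these laws.

Under $\prob_{\mu}$, Part 1 is Birkhoff's theorem.
For Part 2, we use the theorem of \citet{Kes75}: the partial sums $S_{n}$ of a stationary real sequence satisfy $\liminf S_{n}/n>0$ a.s. on the event $\{S_{n}\to\infty\}$.
Applied to $S_{n}=-R_{\beta}(n)$, it shows that $\prob_{\mu}(R_{\beta}(n)\to-\infty)>0$ forces $\lambda_{\beta}(\mu)<0$.
Both claims thus hold for $\mu$-almost every $p$.
They are unaffected by a unit time shift, so the Markov property extends them to every $p\in G^{\circ}$.
\end{proof}

Consequently, if the noise is nondegenerate on $F$, then $\Lambda(F)$ is the maximum of finitely many numbers.

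\section{Linearization near a face}
\label{sec:linear}

Fix a proper face $F$ with resident set $\res$.
Let $m_{\alpha}(x)=\sum_{\gamma\in\res,\,\gamma\sim\alpha}x_{\gamma}$ be the mass of residents in the population of $\alpha$, and define the \emph{mutant level}
\begin{equation}
\rho(x)=\max\nolimits_{\beta\notin\res}\,x_{\beta}/m_{\beta}(x),
\end{equation}
with $\rho(x)=\infty$ if some population has no resident mass.
The sets $\{\rho<\delta\}$ form a neighborhood base of $F$.
If $\rho(x)<\infty$, let $\pi(x)\in F$ be the state with resident shares $x_{\alpha}/m_{\alpha}(x)$.
Then $|x-\pi(x)|\le C\rho(x)$.

Given $x$ with $\rho(x)<\infty$, let $\Xi$ be the solution of \eqref{eq:SRD} that starts at $\pi(x)$, and let $R^{\Xi}$ be the processes \eqref{eq:R} computed along $\Xi$.
The \emph{linearized process} starting at $x$ is
\begin{equation}
\hat X_{\alpha}(t)=\frac{x_{\alpha}\exp R^{\Xi}_{\alpha}(t)}{\sum_{\gamma\sim\alpha}x_{\gamma}\exp R^{\Xi}_{\gamma}(t)}.
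\end{equation}
In this process, mutants react to residents but have no effect on anyone's payoffs or shocks.
Since $x_{\alpha}\exp R^{\Xi}_{\alpha}=m_{\alpha}(x)\Xi_{\alpha}$ for $\alpha\in\res$, we have
\begin{equation}
\label{eq:hat}
\pi(\hat X(t))=\Xi(t),
\qquad
\rho(\hat X(t))=\max_{\beta\notin\res}\frac{x_{\beta}}{m_{\beta}(x)}\exp R^{\Xi}_{\beta}(t).
\end{equation}
Let $\tau_{\delta}=\inf\{n\ge0:\rho(X(n))\ge\delta\}$, and define $\hat\tau_{\delta}$ in the same way for $\hat X$.

\begin{theorem}
\label{thm:coupling}
Let the noise be nondegenerate on $F$.
There is a constant $C$ such that, for all $\delta\in(0,1]$ and all initial states $x$ with $\rho(x)<\delta$,
\begin{equation}
\tv\Big(\big(X(n\wedge\tau_{\delta})\big)_{n\ge0},\ \big(\hat X(n\wedge\hat\tau_{\delta})\big)_{n\ge0}\Big)\le C\delta^{1/4}.
\end{equation}
\end{theorem}

\begin{remark}
Nothing is assumed about invasion rates or about recurrence inside $F$, and the stopping times may be infinite.
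Sampling is needed because, with state-dependent shocks, the continuous paths of $X$ and $\hat X$ can be told apart by their quadratic variations.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
If $\rho(x)=0$, the two processes coincide.
Otherwise, delete the strategies outside $\supp(x)$.
This changes neither the processes nor $\rho$ and $\pi$, and there are only finitely many supports.
We may therefore assume that $x$ is interior.

Take the reference strategies in \eqref{eq:Y} to be residents.
The log-ratios $Y$ of $X$ solve an equation with coefficients $f=(b,s)\circ Q$.
By \eqref{eq:R} and \eqref{eq:hat}, the log-ratios $\hat Y$ of $\hat X$ solve the equation with coefficients $\hat f=(\hat b,\hat s)=(b,s)\circ\pi\circ Q$.
The map $\pi\circ Q$ is the logit map of the resident coordinates, so both $f$ and $\hat f$ are bounded and Lipschitz.
By compactness of $F$, we have $\hat s\hat s^{\top}\ge c_{0}I$ for some $c_{0}>0$.
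With the convention $y_{r(\alpha)}=0$, set
\begin{equation}
h(y)=\log\rho(Q(y))=\max_{\beta\notin\res}\Big[y_{\beta}-\log\sum_{\gamma\in\res,\,\gamma\sim\beta}e^{y_{\gamma}}\Big].
\end{equation}
This function is $2$-Lipschitz, and $|f-\hat f|\le C_{0}e^{h}$ for some constant $C_{0}$.

\smallskip\noindent\emph{Step 1: one unit of time.}
We claim that, if $Y(0)=\hat Y(0)=y$, then
\begin{equation}
\label{eq:onestep}
\tv\big(Y(1),\hat Y(1)\big)\le Ce^{h(y)/4}.
\end{equation}
By enlarging $C$, it suffices to prove this when $\eta=e^{h(y)/2}$ is below a small fixed constant.
Let $\Pi$ be the projection onto the centered ball of radius $C_{0}\eta$.
Let $\tilde Y$ start at $y$ and solve the equation with coefficients $\tilde f=\hat f+\Pi(f-\hat f)$.
As $\Pi$ is $1$-Lipschitz, $\tilde f$ is bounded and Lipschitz uniformly in $y$, and its diffusion matrix is at least $c_{0}I/4$ for small $\eta$.
Lemma~\ref{lem:tv} then gives $\tv(\tilde Y(1),\hat Y(1))\le C\sqrt{\eta}$.

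On the ball of radius $|h(y)|/4$ around $y$, we have $h\le h(y)/2$, hence $\tilde f=f$.
So $Y$ and $\tilde Y$ agree until they leave this ball.
Since $\ex\exp(\sup_{t\le1}|Y(t)-y|)\le C$, they leave it by time $1$ with probability at most $Ce^{h(y)/4}$.
This proves \eqref{eq:onestep}.

\smallskip\noindent\emph{Step 2: splitting off a Brownian motion.}
Let $u\in\R^{d}$ be the indicator vector of the mutants.
For all $t\in\R$,
\begin{equation}
\label{eq:shift}
\hat f(y+tu)=\hat f(y),\qquad h(y+tu)=h(y)+t.
\end{equation}
Choose $\kappa>0$ with $\kappa^{2}|u|^{2}=c_{0}/2$.
Then $\hat s\hat s^{\top}-\kappa^{2}uu^{\top}\ge c_{0}I/2$.
The positive square root $s'$ of this matrix is therefore bounded and Lipschitz, and it is invariant under translations along $u$.

Let $Y'$ solve $dY'=\hat b(Y')\,dt+s'(Y')\,dW'$ with $Y'(0)=\hat Y(0)$, and let $B$ be a scalar Wiener process independent of the $d$-dimensional Wiener process $W'$.
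By \eqref{eq:shift}, $Y'+\kappa Bu$ solves the martingale problem with drift $\hat b$ and diffusion matrix $\hat s\hat s^{\top}$.
This problem is well posed, so $Y'+\kappa Bu$ has the law of $\hat Y$.
Consequently,
\begin{equation}
\label{eq:split}
\big(\log\rho(\hat X(n))\big)_{n\ge0}
\overset{\text{law}}{=}
\big(h(Y'(n))+\kappa B(n)\big)_{n\ge0},
\quad\text{with $B$ independent of $Y'$.}
\end{equation}

Now condition on $Y'$ and apply Lemma~\ref{lem:barrier} with $a_{n}=[h(Y'(n))-\log\delta]/\kappa$.
For every integer $r\ge1$, the expected number of times $n<\hat\tau_{\delta}$ with $\rho(\hat X(n))\ge\delta e^{-\kappa r}$ is at most $Cr^{2}$.
Summing over these levels, we get
\begin{equation}
\label{eq:green}
\ex\sum_{n<\hat\tau_{\delta}}\rho(\hat X(n))^{1/4}
\le C\delta^{1/4}\sum_{r\ge1}r^{2}e^{-\kappa(r-1)/4}
\le C\delta^{1/4}.
\end{equation}

\smallskip\noindent\emph{Step 3: coupling.}
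Construct the Markov chains $Y(n)$ and $\hat Y(n)$ jointly as follows.
When they are at the same point, use the maximal coupling of their transition laws, and otherwise move them independently.
Let $T$ be the first time at which they differ.
The stopped sequences agree unless $T=n+1$ for some $n<\hat\tau_{\delta}$.
By \eqref{eq:onestep},
\[
\sum_{n\ge0}\prob(T=n+1,\ n<\hat\tau_{\delta})
\le C\,\ex\sum_{n<\hat\tau_{\delta}}\rho(\hat X(n))^{1/4},
\]
and \eqref{eq:green} completes the proof.
\end{proof}

The next proposition puts the theorem in the form in which we will use it.
Call a set $D\subseteq\strat^{\mathbb{N}}$ \emph{shift-invariant} if deleting the first term of a sequence does not affect whether it belongs to $D$.

\begin{proposition}
\label{prop:transfer}
Let the noise be nondegenerate on $F$, and let $G$ be a face with $0<\rho<\infty$ on $G^{\circ}$.
\begin{enumerate}
\item
Let $D$ be a shift-invariant Borel set of sequences, all of which converge to $F$.
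If $\prob_{x}((\hat X(n))_{n}\in D)=0$ for all $x\in G^{\circ}$, then $\prob_{x}((X(n))_{n}\in D)=0$ for all $x\in G^{\circ}$.
\item
For $x\in G^{\circ}$, almost surely, either $\sup_{n}\rho(\hat X(n))=\infty$, or $\log\rho(\hat X(n))+n^{q}\to-\infty$ for all $q\in(0,1/2)$.
\item
For $x\in G^{\circ}$, almost surely on the event $\{X(n)\to F\}$, we have $X_{\beta}(t)=o(\exp(-t^{q}))$ for all $\beta\notin\res$ and all $q\in(0,1/2)$.
In particular, $X(t)\to F$ on this event.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Part 1.}
Let $D_{\delta}$ consist of the sequences in $D$ that never leave $\{\rho<\delta\}$.
A sequence belongs to $D_{\delta}$ if and only if its stopped version does.
So Theorem~\ref{thm:coupling} gives $\prob_{x}((X(n))_{n}\in D_{\delta})\le C\delta^{1/4}$ for all $x\in G^{\circ}$ (the probability is zero if $\rho(x)\ge\delta$).
By the Markov property, the events $\{(X(j+n))_{n}\in D_{\delta}\}$ obey the same bound.
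As $j\to\infty$, they increase to $\{(X(n))_{n}\in D\}$.
Letting $\delta\to0$ proves the claim.

\emph{Part 2.}
Condition on $Y'$ in \eqref{eq:split} and apply the second part of Lemma~\ref{lem:barrier}.

\emph{Part 3.}
Let $D$ be the set of sequences $(x_{n})$ that converge to $F$ but for which $\log\rho(x_{n})+n^{q}\not\to-\infty$ for some $q\in(0,1/2)$.
By Part 2, $D$ is a null set for $\hat X$, so by Part 1 it is a null set for $X$.
Since $x_{\beta}\le\rho(x)$, this gives the bound at integer times, and \eqref{eq:osc} extends it to all times.
\end{proof}

\section{Long-term rationality analysis}
\label{sec:analysis}

\subsection{Stability of faces}
We use the usual notions of stability in probability, stated for sets.

\begin{definition}
A closed set $K\subseteq\strat$ is \emph{stochastically Lyapunov stable} if each neighborhood $U_{0}$ of $K$ satisfies
\begin{equation}
\prob_{x}(X(t)\in U_{0}\text{ for all }t\ge0)\to1\quad\text{as }\dist(x,K)\to0.
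\end{equation}
It is \emph{stochastically asymptotically stable} if, in addition, $\prob_{x}(X(t)\to K)\to1$ as $\dist(x,K)\to0$.%
\footnote{Allowing only interior initial states gives the same notion of Lyapunov stability, because the probability of leaving a closed set is lower semicontinuous in $x$. Theorem~\ref{thm:stable} therefore holds under either convention.}
\end{definition}

Our main result is the following.

\begin{theorem}
\label{thm:stable}
Let $F$ be a proper face on which the noise is nondegenerate.
The following are equivalent:
\begin{enumerate}
\item $F$ is stochastically Lyapunov stable.
\item $F$ is stochastically asymptotically stable.
\item $\Lambda(F)<0$.
\end{enumerate}
In this case, every mutant $\beta$ satisfies $\limsup_{t}t^{-1}\log X_{\beta}(t)\le\Lambda(F)$ almost surely on the event $\{X(t)\to F\}$.
\end{theorem}

\begin{remark}
The implication $(3)\Rightarrow(2)$ and the rate do not use nondegeneracy.
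They are instances of known extinction criteria \citep{FS24,NN26}, and our proof follows the usual small-moment argument \citep[see e.g.][]{HN18}.
The new implication is $(1)\Rightarrow(3)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The implication $(2)\Rightarrow(1)$ holds by definition.

\smallskip\noindent\emph{Part 1: $(1)\Rightarrow(3)$.}
Suppose that $\Lambda(F)\ge0$.
As $\Lambda(F)$ is a maximum, there are a face $G\subseteq F$, an ergodic measure $\mu$ on $G^{\circ}$ and a mutant $\beta$ with $\lambda_{\beta}(\mu)\ge0$.
Fix $p\in G^{\circ}$.
For $\eps>0$, let $x^{\eps}$ be the state with $\pi(x^{\eps})=p$ and $\rho(x^{\eps})=\eps$ in which $\beta$ is the only mutant present.

By \eqref{eq:hat}, the linearized process from $x^{\eps}$ satisfies $\rho(\hat X(n))=\eps\exp R^{\Xi}_{\beta}(n)$.
By Lemma~\ref{lem:ergodic}(2), this sequence almost surely does not tend to $0$.
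By Proposition~\ref{prop:transfer}(2), it is then unbounded, so $\hat\tau_{\delta}<\infty$ (a.s.).
Theorem~\ref{thm:coupling} now yields
\begin{equation}
\prob_{x^{\eps}}(\tau_{\delta}<\infty)\ge1-C\delta^{1/4}
\quad\text{whenever }0<\eps<\delta\le1.
\end{equation}
Fix $\delta$ so that the right-hand side is at least $1/2$.
Since $x^{\eps}\to p\in F$ as $\eps\to0$, Lyapunov stability fails for $U_{0}=\{\rho<\delta\}$.

\smallskip\noindent\emph{Part 2: $(3)\Rightarrow(2)$.}
Fix $c>0$ with $\Lambda(F)<-c$.
We claim that there is an integer $T\ge1$ with
\begin{equation}
\label{eq:drift}
\ex_{x}R_{\beta}(T)=\ex_{x}\int_{0}^{T}g_{\beta}(X)\,dt<-cT
\quad\text{for all $x\in F$ and all $\beta\notin\res$.}
\end{equation}
If not, the inequality fails for one fixed $\beta$ along sequences $T_{j}\to\infty$ and $x_{j}\in F$.
By the Feller property, any weak limit point $\nu$ of the measures $T_{j}^{-1}\int_{0}^{T_{j}}\prob_{x_{j}}(X(t)\in\cdot)\,dt$ is invariant.
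It is carried by $F$ and satisfies $\int g_{\beta}\,d\nu\ge-c$.
Its ergodic decomposition then contradicts $\Lambda(F)<-c$.

By continuity, \eqref{eq:drift} holds on a neighborhood $U$ of $F$.
Since $e^{z}\le1+z+z^{2}e^{|z|}$, we get $\ex_{x}e^{\theta R_{\beta}(T)}\le1-\theta cT+C\theta^{2}$ for $x\in U$ and $\theta\in(0,1]$.
Fix $\theta$ for which this bound is some $\zeta<1$, and let $V(x)=\sum_{\beta\notin\res}x_{\beta}^{\theta}$.
Then
\[
\ex_{x}V(X(T))\le\zeta V(x)\ \text{ on $U$},
\qquad
\ex_{x}\sup\nolimits_{t\le T}V(X(t))\le CV(x)\ \text{ on $\strat$}.
\]
Given $U_{0}$, choose $\eta>0$ with $\{V<\eta\}\subseteq U\cap U_{0}$.
Suppose that $V(x)<\eta$, and let $J=\inf\{j:V(X(jT))\ge\eta\}$.
By induction, $\ex_{x}[V(X(jT));\,j<J]\le\zeta^{j}V(x)$, so
\begin{equation}
\ex_{x}\sum_{j<J}\ \sup_{jT\le t\le(j+1)T}V(X(t))\le\frac{CV(x)}{1-\zeta}.
\end{equation}
With probability tending to $1$ as $\dist(x,F)\to0$, the sum is thus smaller than $\eta$.
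On this event $J=\infty$, for otherwise the last term would be at least $\eta$.
Hence $X(t)\in U_{0}$ for all $t$, and $V(X(t))\to0$ because the series converges.

\smallskip\noindent\emph{Part 3: the rate.}
The increments $R_{\beta}((j+1)T)-R_{\beta}(jT)$ have bounded second moments.
On $\{X(t)\to F\}$, their conditional means are eventually below $-cT$.
The strong law for martingales and \eqref{eq:osc} give $\limsup_{t}R_{\beta}(t)/t\le-c$ on this event (a.s.).
Now let $c\uparrow-\Lambda(F)$.
\end{proof}

\begin{remark}
Suppose that $\modgame$ is the mixed extension of a finite normal form game, as for exponential learning in such a game.
If $\Lambda(F)<0$, then at each vertex of $F$ every mutant earns strictly less than the incumbent of its population.
Conversely, by multilinearity, this gives $\modv_{\beta}<\modv_{\alpha}$ on $F$ for all mutants $\beta$ and residents $\alpha\sim\beta$, so $\Lambda(F)<0$ by \eqref{eq:lambda}.
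For these dynamics, Theorem~\ref{thm:stable} thus reduces to the better-reply criterion of \citet{CLM25}.
Example~\ref{ex:three} below shows that, in general, strict inequality at the vertices is not sufficient, and strict inequality throughout $F$ is not necessary.
\end{remark}

\subsection{Limits of interior orbits}
A face can attract orbits without being stable, since mutants may be able to invade its boundary but not its interior.
If the residents can coexist in a stationary regime, then that regime alone decides the matter.

\begin{theorem}
\label{thm:limit}
Let $F$ be a proper face on which the noise is nondegenerate, let $x$ be an interior state, and let $E=\{X(t)\to F\}$.
\begin{enumerate}
\item Almost surely on $E$, we have $X_{\beta}(t)=o(\exp(-t^{q}))$ for every mutant $\beta$ and every $q\in(0,1/2)$.
\end{enumerate}
Suppose moreover that $F^{\circ}$ carries an invariant measure $\mu$.
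\begin{enumerate}
\setcounter{enumi}{1}
\item If $\lambda_{\beta}(\mu)\ge0$ for some mutant $\beta$, then $\prob_{x}(E)=0$.
\item If $\lambda_{\beta}(\mu)<0$ for every mutant $\beta$, then $\prob_{x}(E)\to1$ as $\rho(x)\to0$ with $\pi(x)$ fixed.
Furthermore, almost surely on $E$,
\begin{equation}
\label{eq:rates}
\frac1t\int_{0}^{t}\delta_{X(s)}\,ds\to\mu
\quad\text{and}\quad
\frac{\log X_{\beta}(t)}{t}\to\lambda_{\beta}(\mu)\ \text{ for all $\beta\in\act$.}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Statements like Part 3 go back to \citet{HN18}, who also require the boundary of $F$ to be repelling within $F$; see \citet{NN26} for recent refinements.
The main novelty is Part 2.
It is compatible with the results of \citet{NS20}: a critical mutant may vanish in time average, but its share does not tend to zero.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
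\emph{Part 1} is Proposition~\ref{prop:transfer}(3) with $G=\strat$.

\smallskip\noindent\emph{Part 2.}
Every interior $x$ has $\pi(x)\in F^{\circ}$.
By \eqref{eq:hat} and Lemma~\ref{lem:ergodic}(2), $\prob_{x}(\hat X(n)\to F)=0$.
Now apply Proposition~\ref{prop:transfer}(1) to the set of all sequences that converge to $F$.

\smallskip\noindent\emph{Part 3.}
Fix $p=\pi(x)$.
By Lemma~\ref{lem:ergodic}(1), $R^{\Xi}_{\beta}(n)\to-\infty$ for every mutant (a.s.).
Hence $M=\max_{\beta\notin\res}\sup_{n}\exp R^{\Xi}_{\beta}(n)$ is finite, and its law depends only on $p$.
By \eqref{eq:hat}, $\rho(\hat X(n))$ tends to $0$ and never exceeds $M\rho(x)$.
Theorem~\ref{thm:coupling} and Proposition~\ref{prop:transfer}(3) therefore give
\[
\prob_{x}(E)\ge\prob\big(M\rho(x)<\delta\big)-C\delta^{1/4}.
\]
Letting $\rho(x)\to0$ and then $\delta\to0$ proves the first claim.

Next, $|\hat X(n)-\Xi(n)|\to0$, so the empirical measures of $\hat X(n)$ converge to $\mu$ (a.s.) from every interior state.
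Apply Proposition~\ref{prop:transfer}(1) to the sequences that converge to $F$ but whose empirical measures do not converge to $\mu$.
It follows that $n^{-1}\sum_{j<n}\delta_{X(j)}\to\mu$ a.s. on $E$.

For continuous $\phi$, the function $\bar\phi(x)=\ex_{x}\int_{0}^{1}\phi(X)\,dt$ is continuous and has the same $\mu$-integral as $\phi$.
The variables $\int_{j}^{j+1}\phi(X)\,dt-\bar\phi(X(j))$ are bounded martingale differences, so $t^{-1}\int_{0}^{t}\phi(X)\,ds\to\int\phi\,d\mu$ a.s. on $E$.
A countable dense set of functions $\phi$ gives the first limit in \eqref{eq:rates}.
The second follows from \eqref{eq:R} by taking $\phi=g_{\beta}$.
\end{proof}

For single states, we obtain the folk theorem as an equivalence.

\begin{corollary}
\label{cor:folk}
If the noise is nondegenerate at $\eq\in\strat$, the following are equivalent:
\begin{enumerate}
\item $\prob_{x}(X(t)\to\eq)>0$ for some interior $x$.
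\item $\eq$ is stochastically Lyapunov stable.
\item $\eq$ is stochastically asymptotically stable.
\item $\eq$ is a strict equilibrium of $\modgame$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\eq$ is a vertex, apply Theorems~\ref{thm:stable} and~\ref{thm:limit} with $F=\{\eq\}$ and $\mu=\delta_{\eq}$.

Otherwise, (4) fails and $\supp(\eq)$ contains two distinct strategies $\alpha\sim\beta$.
On a small neighborhood $U$ of $\eq$, the process $Z=\log(X_{\alpha}/X_{\beta})$ is bounded, has bounded drift, and has volatility $|\sigma_{\alpha}-\sigma_{\beta}|$ bounded away from $0$.
For large $L$, the process $e^{LZ}$ is then bounded on $U$ and its drift exceeds a positive constant there.
By Dynkin's formula, $X$ leaves $U$ (a.s.) from every initial state.
This rules out (2) and (3), and the Markov property at integer times rules out (1).
\end{proof}

\begin{remark}
\citet{MV16} deduce from (1) or (2) only that $\eq$ is a Nash equilibrium of $\modgame$, although they do so without assuming nondegeneracy.
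For random matching with aggregate shocks, limits were known to be pure equilibria of the adjusted game (\citealp[Theorem~4.3]{Imh05}; \citealp[Theorem~4.11]{HI09}).
A tie between two strategies is treated by Feller's test in \citet[Example~4.3]{HI09}.
\end{remark}

\subsection{Elimination of strategies}
A strategy that is dominated in $\modgame$ dies out along interior orbits \citep{MV16}.
Here we ask a different question, which has an exact answer: when does a strategy die out no matter which competitors are present?

\begin{theorem}
\label{thm:elim}
Consider a single population with noise that is nondegenerate on $\strat$, and let $\beta\in\act$.
Then $X_{\beta}(t)\to0$ almost surely from every initial state $x\neq e_{\beta}$ if and only if:
\begin{enumerate}
\item[(a)] $\lambda_{\beta}(\mu)<0$ for every ergodic measure $\mu$ under which $\beta$ is absent; and
\item[(b)] $\modv_{\beta}(e_{\beta})\le\modv_{\alpha}(e_{\beta})$ for all $\alpha\in\act$.
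\end{enumerate}
Under \textup{(a)} alone, $X_{\beta}(t)$ converges to $0$ or to $1$ almost surely.
\end{theorem}

\begin{proof}
Suppose that (a) fails for a measure $\mu$ carried by $G^{\circ}$.
Restrict the game to $\beta$ and the strategies that span $G$.
By Theorem~\ref{thm:limit}(2), $\beta$ survives (a.s.) along the interior orbits of this game.
If (b) fails for some $\alpha$, then $e_{\beta}$ is a strict equilibrium of $\modgame$ restricted to $\{\alpha,\beta\}$.
It then attracts nearby states of that edge with positive probability.
Both conditions are therefore necessary.

Now assume (a).
Let $F=\{x_{\beta}=0\}$ and $E=\{X(t)\to F\}$, so that $\rho(x)=x_{\beta}/(1-x_{\beta})$.
By Theorem~\ref{thm:stable}, there is $\delta>0$ such that $\prob_{x}(E)\ge1/2$ on $\{\rho<\delta\}$.
Let $L>\delta$ and $0<\rho(x)\le L$, and use the coordinates of the proof of Theorem~\ref{thm:coupling}, with $x=Q(y)$.
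By \eqref{eq:shift}, the unit ball centered at $y-(3+\log(L/\delta))u$ lies in $\{h<\log\delta\}$.
By Lemma~\ref{lem:aronson}, $Y(1)$ falls in this ball with probability bounded below uniformly in $x$.
Hence $\inf_{\rho(x)\le L}\prob_{x}(E)>0$ for every $L<\infty$.

By L\'evy's zero--one law, $\prob_{X(n)}(E)\to0$ almost surely outside $E$.
There, we must have $\rho(X(n))\to\infty$, that is, $X(n)\to e_{\beta}$.
Proposition~\ref{prop:transfer}(3), applied to the face $\{e_{\beta}\}$, then gives $X(t)\to e_{\beta}$.
This proves the last assertion.

Finally, suppose that (b) also holds and that $0<x_{\beta}<1$.
Then $e_{\beta}$ is not a strict equilibrium of $\modgame$ restricted to $\supp(x)$.
By Corollary~\ref{cor:folk}, $\prob_{x}(X(t)\to e_{\beta})=0$, so $\prob_{x}(E)=1$.
\end{proof}

\begin{example}
\label{ex:three}
Consider one population with
\[
v_{1}(x)=1-x_{1},\qquad v_{2}(x)=1-x_{2},\qquad v_{3}(x)=\tfrac92x_{1}x_{2},
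\]
and independent shocks of common intensity $\sigma>0$.
Up to a common constant, $\modv_{\alpha}=v_{\alpha}+\sigma^{2}x_{\alpha}$.
Let $F=\{x_{3}=0\}$.
At both vertices of $F$, strategy $3$ has invasion rate $-\sigma^{2}$.

On $F^{\circ}$, the process $\log(X_{1}/X_{2})$ has drift $(1-\sigma^{2})(X_{2}-X_{1})$ and variance rate $2\sigma^{2}$.
Its speed density is proportional to $(x_{1}x_{2})^{a}$, where $a=\sigma^{-2}-1$.
So $F^{\circ}$ carries an invariant measure $\mu$ exactly when $\sigma^{2}<1$, and $x_{1}$ is then $\mathrm{Beta}(a,a)$-distributed.
This gives $\int x_{1}x_{2}\,d\mu=(1-\sigma^{2})/(4-2\sigma^{2})$, and by \eqref{eq:lambda},
\[
\lambda_{3}(\mu)=\frac{9(1-\sigma^{2})}{4(2-\sigma^{2})}-\frac{1+\sigma^{2}}{2}
=\frac{(1-2\sigma^{2})(5-\sigma^{2})}{4(2-\sigma^{2})}.
\]
Condition (b) of Theorem~\ref{thm:elim} reads $\sigma^{2}\le1$.
Thus $F$ is stable if and only if $\sigma^{2}>1/2$, and from every interior state:
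\begin{itemize}
\item if $\sigma^{2}\le1/2$, then $X_{3}(t)\not\to0$ (a.s.);
\item if $1/2<\sigma^{2}\le1$, then $X_{3}(t)\to0$ (a.s.);
\item if $\sigma^{2}>1$, then $X_{3}(t)$ tends to $0$ or $1$ (a.s.). Both outcomes have positive probability, because $F$ and $e_{3}$ are stable and $X(1)$ has a positive density.
\end{itemize}
Both thresholds are critical cases.
In the middle regime, strategy $3$ is eliminated even though it is the unique best reply to $(\frac12,\frac12,0)$, in the original game and in $\modgame$.
\end{example}

\section{Discussion}
\label{sec:discussion}

\subsection{The role of the assumptions}
Some condition on the noise is unavoidable.
With two strategies, no noise and $v_{2}-v_{1}=-x_{2}$, the vertex $e_{1}$ is asymptotically stable without being strict, and $x_{2}(t)\sim1/t$.

Lipschitz continuity cannot be relaxed to continuity either.
Take two strategies with constant shocks, $|\sigma_{1}-\sigma_{2}|=1$, and $\modv_{2}-\modv_{1}=-1/(1+|y|)$, where $y=\log(x_{2}/x_{1})$.
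This difference extends continuously to $e_{1}$ with value $0$, and \eqref{eq:Y} is still well posed.
Its scale density is $(1+|y|)^{-2}$ for $y<0$, which is integrable at $-\infty$.
So $e_{1}$ is stochastically asymptotically stable although its invasion rate is zero.

\subsection{Robustness}
Under nondegenerate noise, a stable face remains stable after any Lipschitz perturbation of $v$ and $\sigma$ that is small enough in the uniform norm.
Indeed, by Theorem~\ref{thm:stable}, stability implies the finite-horizon inequality \eqref{eq:drift}, which survives such perturbations by Gronwall's lemma.
Integrating it against the ergodic measures of the perturbed dynamics on $F$ gives $\Lambda(F)\le-c$ for these dynamics.
The noiseless example above lacks this property.

\subsection{Sets other than faces}
Suppose that the noise is nondegenerate on $\strat$, and let $K$ be a nonempty closed set that is stochastically Lyapunov stable.
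If $x\in K$, then $X(1)\in K$ (a.s.), so by Lemma~\ref{lem:aronson}, $K$ contains the face spanned by $\supp(x)$.
Thus $K$ is a union of faces.
If $K$ is convex, it contains a point whose support includes all the others, so it is a single face.
Theorem~\ref{thm:stable} therefore classifies all closed convex stable sets.

For unions of faces, negative rates are no longer necessary.
Take one population with at least four strategies, $v_{\alpha}(x)=-x_{\alpha}$, and independent shocks of unit intensity.
Then $\modv_{\alpha}\equiv-1/2$, so all invasion rates vanish and no proper face is stable.
However, \eqref{eq:Y} is a nondegenerate Brownian motion in dimension at least three.
By transience, the boundary of $\strat$ is stochastically asymptotically stable.
We leave the classification of stable unions of faces open.

\appendix
\section{Auxiliary estimates for diffusions and random walks}

Call the equation $dY=b(Y)\,dt+s(Y)\,dW$ in $\R^{d}$ \emph{$K$-regular} if $b$ and $s$ are bounded by $K$ and $K$-Lipschitz, and $ss^{\top}\ge I/K$.
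In the next two lemmas, constants depend only on $K$ and the dimensions.
The first is the classical Gaussian lower bound of \citet{Aro68}.
It applies because a generator with Lipschitz coefficients can be written in divergence form with bounded lower-order terms.

\begin{lemma}
\label{lem:aronson}
For a $K$-regular equation started at $y$, the law of $Y(1)$ has a density, whose value at $y'$ is at least $C^{-1}\exp(-C|y'-y|^{2})$.
\end{lemma}

Estimates like the following one are known in sharper forms \citep[see e.g.][]{KKM17}.
We give a short proof, borrowing from \citet{FP10} the device of freezing the coefficients just before the terminal time.

\begin{lemma}
\label{lem:tv}
Let $Y$ and $\tilde Y$ solve $K$-regular equations from the same initial point.
If their coefficients differ by at most $\eta\in(0,1]$ everywhere, then $\tv(Y(1),\tilde Y(1))\le C\sqrt{\eta}$.
\end{lemma}

\begin{proof}
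Let $A$ and $A'$ be symmetric matrices with spectra in $[1/K,K^{2}]$.
Pinsker's inequality and the formula for the relative entropy of two Gaussians give
\begin{equation}
\label{eq:gauss}
\tv\big(\mathcal N(z,tA),\mathcal N(z',tA')\big)\le C\big(|z-z'|/\sqrt t+|A-A'|\big).
\end{equation}
Write $a=ss^{\top}$ and, for $t\in(0,1]$, set
\[
Z_{t}=Y(1-t)+s(Y(1-t))\,[W(1)-W(1-t)].
\]
Given the past up to time $1-t/2$, both $Z_{t}$ and $Z_{t/2}$ are Gaussian.
Their covariances are $\frac t2a(Y(1-t))$ and $\frac t2a(Y(1-t/2))$, and their means differ by
\[
\int_{1-t}^{1-t/2}b(Y(r))\,dr+\int_{1-t}^{1-t/2}\big[s(Y(r))-s(Y(1-t))\big]\,dW(r).
\]
Since $\ex|Y(r)-Y(r')|^{2}\le C|r-r'|$ on $[0,1]$, this difference has expected norm at most $Ct$.
For the same reason, $\ex|a(Y(1-t))-a(Y(1-t/2))|\le C\sqrt t$.
Averaging \eqref{eq:gauss}, we obtain $\tv(Z_{t},Z_{t/2})\le C\sqrt t$.
Now sum over $t,t/2,t/4,\dotsc$
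As $Z_{t}\to Y(1)$ when $t\to0$, and $\tv$ is lower semicontinuous under weak convergence, we get $\tv(Z_{t},Y(1))\le C\sqrt t$.
The same bound holds for the corresponding variables $\tilde Z_{t}$ and $\tilde Y(1)$.

Drive both equations by the same $W$.
Gronwall's lemma gives $\ex|Y(r)-\tilde Y(r)|^{2}\le C\eta^{2}$ on $[0,1]$.
Conditioning on the past up to time $1-t$ and using \eqref{eq:gauss} again, we find $\tv(Z_{t},\tilde Z_{t})\le C\eta/\sqrt t$.
The choice $t=\eta$ concludes the proof.
\end{proof}

The last lemma is what replaces mixing assumptions in our analysis.
Bounds on the number of visits near a regular curved boundary appear in \citet[Lemma~2.2]{Kee13}.
Here the barrier is arbitrary and the constant does not depend on it.

\begin{lemma}
\label{lem:barrier}
Let $B$ be a standard Wiener process, let $(a_{n})_{n\ge0}$ be any real sequence, and set $H_{n}=a_{n}+B(n)$ and $\tau=\inf\{n\ge0:H_{n}\ge0\}$.
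\begin{enumerate}
\item There is a universal constant $C$ such that, for all integers $r\ge1$,
\[
\ex\,\#\{n<\tau:H_{n}\ge-r\}\le Cr^{2}.
\]
\item Almost surely, either $\sup_{n}H_{n}=\infty$, or $H_{n}/n^{q}\to-\infty$ for all $q\in(0,1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.}
Let $\Phi$ be the standard normal distribution function.
Since $\Phi(z+1)/\Phi(z+2)\to0$ as $z\to-\infty$, this ratio is at most $1/8$ for all $z$ below some $z_{0}$.
With $c=1/\Phi(z_{0})$, we get
\begin{equation}
\label{eq:Phi}
\Phi(z+1)\le c\,\Phi(z)+\tfrac18\Phi(z+2)\quad\text{for all $z\in\R$.}
\end{equation}
Fix a horizon $N$ and define, for $j=0,1,2$,
\[
\psi(r)=\sum_{0\le n\le N}\prob(\tau>n,\ H_{n}\ge-r),
\qquad
w_{j}=\sum_{r^{2}\le n\le N}\prob(\tau>n-r^{2},\ H_{n}\ge-jr).
\]
There are at most $r^{2}$ indices $n$ with $n-r^{2}<\tau\le n$, and $H_{n}\ge0$ implies $\tau\le n$.
Therefore
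\[
\psi(r)\le r^{2}+w_{1},\qquad w_{0}\le r^{2},\qquad w_{2}\le r^{2}+\psi(2r).
\]
Condition on the path of $B$ up to time $n-r^{2}$, which determines whether $\tau>n-r^{2}$.
The event $\{H_{n}\ge-jr\}$ then has probability $\Phi(z+j)$, where $z=[a_{n}+B(n-r^{2})]/r$.
So \eqref{eq:Phi} yields $w_{1}\le cw_{0}+w_{2}/8$, and hence
\[
\psi(r)\le(c+2)r^{2}+\tfrac18\psi(2r).
\]
Iterating $i$ times and using $\psi\le N+1$, we obtain $\psi(r)\le2(c+2)r^{2}+8^{-i}(N+1)$.
Let $i\to\infty$ and then $N\to\infty$.

\smallskip\noindent\emph{Part 2.}
Apply Part 1 to the sequences $a_{n}-L$ for all integers $L$.
Almost surely on $\{\sup_{n}H_{n}<\infty\}$, the sequence $H_{n}$ then exceeds each level only finitely often, so $H_{n}\to-\infty$.

Now, $\{H_{n}\to-\infty\}$ is a tail event for the increments of $B$, so its probability is $0$ or $1$.
If it is $0$, then $\sup_{n}H_{n}=\infty$ (a.s.).
Suppose that it is $1$, and let $q'\in(0,1/2)$.
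Since $\sum_{n}[(n+1)^{q'}-n^{q'}]^{2}<\infty$, the Cameron--Martin theorem shows that $(B(n)+n^{q'})_{n}$ and $(B(n))_{n}$ have equivalent laws.
Hence $H_{n}+n^{q'}\to-\infty$ (a.s.).
Letting $q'\uparrow1/2$ along a sequence proves the claim.
\end{proof}

\end{document}
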